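\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A (Large deviation principle)}
\newtheorem*{theoremb}{Theorem B (The three means)}
\newtheorem*{theoremc}{Theorem C (Vanishing on a half-line)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations in the BCF expansion]
{An elementary proof of the large deviation principle for digits in backward continued fraction expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takahasi's large deviation principle for the averages of an arbitrary, possibly unbounded, function of the backward continued fraction digits. Both bounds come from making blocks of digits independent. The proof needs only a telescoping distortion estimate, the weak law of large numbers and the basic properties of entropy, and the upper bound holds at every finite time. We also recover the zero sets of the rate functions, in particular for the harmonic, geometric and arithmetic means, with the concavity of the inverse branches of the R\'enyi map in place of multifractal analysis.
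\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be the Lebesgue measure on $[0,1)$. For $\lambda$-a.e.\ number, the harmonic and geometric means of the first $n$ digits of the regular continued fraction expansion converge to constants, while their arithmetic mean tends to infinity \cite{IosKra02,Khi64}. The picture changes for {\it the Backward Continued Fraction} (BCF) expansion
$$x=1-\cfrac{1}{b_1-\cfrac{1}{b_2-\cfrac{1}{\ddots}}},\qquad x\in[0,1),$$
whose digits belong to $\mathbb A=\{2,3,\ldots\}$. They are read off from the orbit of $x$ under the R\'enyi map $T\colon[0,1)\to[0,1)$:
$$Tx=\frac{1}{1-x}-\left\lfloor\frac{1}{1-x}\right\rfloor,\qquad
b_j(x)=\left\lfloor\frac{1}{1-T^{j-1}x}\right\rfloor+1.$$
Typical orbits spend most of their time near the neutral fixed point $0$. The harmonic and geometric means of the BCF digits tend to $2$ almost everywhere \cite{IosKra02}. The arithmetic mean tends to $3$ in measure \cite{Aar86}, although almost everywhere its lower and upper limits are $2$ and $\infty$ \cite{AarNak03}.

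For the regular expansion, the large deviation principle (LDP) is due to Denker and Kabluchko \cite{DenKab07} for bounded functions of a digit, and to Takahasi \cite{Tak19a} for arbitrary ones. Takahasi then treated the BCF expansion in \cite{Tak19b}. Our purpose is to give simpler proofs of the three theorems of that paper. All comparisons below refer to the preprint \cite{Tak19b}; we have not compared our argument with the later journal article \cite{Tak22}.

An {\it arithmetic function} is a non-constant function $\psi\colon\mathbb A\to\mathbb R$. Given $\psi$, let $\mathcal M$ be the set of $T$-invariant Borel probability measures which integrate both $\psi\circ b_1$ and $\log T'$, where $T'(x)=(1-x)^{-2}$. For $\mu\in\mathcal M$ with Kolmogorov--Sinai entropy $h(\mu)$, put
$$\bar\psi(\mu)=\int\psi\circ b_1\,d\mu,\qquad \chi(\mu)=\int\log T'\,d\mu,\qquad F(\mu)=h(\mu)-\chi(\mu).$$
With $\sup\emptyset=-\infty$, the {\it rate function} $I=I_{\psi\circ b_1}$ is
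\begin{equation}\label{rate}
I(\alpha)=-\lim_{\epsilon\to0}\sup\{F(\mu)\colon\mu\in\mathcal M,\ |\bar\psi(\mu)-\alpha|<\epsilon\}.
\end{equation}
Set $c_\psi=\inf\psi$ and $d_\psi=\sup\psi$. These are also the extreme values of the limiting digit averages, as in \cite{Tak19b}, since every constant sequence of digits occurs. For $J\subset\mathbb R$ write
$$E_n(J)=\left\{x\in[0,1)\colon\frac1n\sum_{j=1}^n\psi(b_j(x))\in J\right\}.$$
An {\it interval} may be unbounded and may contain its endpoints, but it has non-empty interior. This convention is needed: if $\psi(n)=n$ and $\alpha>2$ is irrational, then $E_n(\{\alpha\})$ is always empty although $I(\alpha)=0$.

\begin{theorema}
For every arithmetic function $\psi$ and every interval $J$ that meets $(c_\psi,d_\psi)$,
$$\lim_{n\to\infty}\frac1n\log\lambda(E_n(J))=-\inf_JI.$$
\end{theorema}

In \cite{Tak19b}, the lower bound is obtained by approximating an invariant measure by ergodic ones, with control of the entropy and of two unbounded integrals, and then applying the theorems of Birkhoff and Shannon--McMillan--Breiman. The upper bound uses a modified variational principle on a finite subsystem, the existence of a maximizing measure, and Thaler's asymptotics at the neutral fixed point.

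We need none of these. For the lower bound, we sample words independently from the $m$-digit marginal of the given measure, so that it does not matter whether the measure is ergodic. For the upper bound, we sample words independently from $\lambda$ conditioned on the event in question. This produces an explicit invariant measure, and shows that for every interval $J$ and {\it every} $n\geq1$,
\begin{equation}\label{upper}
\lambda(E_n(J))\leq(n+1)^2\exp\left(-n\inf_JI\right).
\end{equation}

The devices themselves are not new. Bernoulli measures on blocks are a standard tool in multifractal analysis; see \cite{JJOP10} for parabolic maps and \cite{FJLR15} for infinitely many branches. The change of measure in the lower bound is the one used for the theorems of Cram\'er and Sanov \cite{DemZei98}, and conditioning on a convex event is Csisz\'ar's way to non-asymptotic upper bounds \cite{Csi84}. We keep from \cite{Tak19b} the use of a polynomial distortion bound, and the step of spreading a $T^n$-invariant measure carried by finitely many cylinders. Other approaches to large deviations without Gibbs measures include \cite{CJPS19,PfiSul18}, on compact spaces, and \cite{Tak23}, which uses inducing to prove a level-2 LDP for periodic points of $T$.

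A zero of $I$ is called a {\it minimizer}. The minimizers for the three classical means are as follows.

\begin{theoremb}\
\begin{itemize}
\item[(a)] {\rm(harmonic mean)} The only zero of $I_{b_1^{-1}}$ is $1/2$, and for $\alpha>2$,
$$\lim_{n\to\infty}\frac1n\log\lambda\left\{\frac{n}{b_1^{-1}+\cdots+b_n^{-1}}\geq\alpha\right\}=-I_{b_1^{-1}}(1/\alpha)<0.$$
\item[(b)] {\rm(geometric mean)} The only zero of $I_{\log b_1}$ is $\log2$, and for $\alpha>2$,
$$\lim_{n\to\infty}\frac1n\log\lambda\left\{\sqrt[n]{b_1\cdots b_n}\geq\alpha\right\}=-I_{\log b_1}(\log\alpha)<0.$$
\item[(c)] {\rm(arithmetic mean)} $I_{b_1}$ vanishes on $[2,\infty)$. If $J\subset[2,\infty)$ is a bounded interval and $n\geq3/\lambda(J)$, then
$$\lambda\left\{\frac{b_1+\cdots+b_n}{n}\in J\right\}\geq\frac{n^{-3}}{(\sup J-2)^2}.$$
\end{itemize}
\end{theoremb}

We have corrected two slips in the statement in \cite{Tak19b}, where the event in (a) is printed with $\leq\alpha$, and $\alpha=2$ is allowed in (a) and (b). In those cases the limit is $0$. Part (c) is proved there with $n^{-\delta}$, $\delta>5$, in place of $n^{-3}$.

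The last theorem explains the contrast between (b) and (c). It appears in \cite{Tak19b} under the additional hypotheses $\liminf\psi(n)\geq0$ and $\limsup\psi(n)=\infty$.

\begin{theoremc}
Let $\psi$ be an arithmetic function. If
$$\limsup_{n\to\infty}\frac{\psi(n)}{\log n}=\infty,$$
then $I=0$ on $[\psi(2),\infty)$. Otherwise $I>0$ on $(\psi(2),\infty)$.
\end{theoremc}

The original proofs of Theorems B and C rely on the Lyapunov spectrum of $T$ \cite{Iom10,JaeTak21}. We use instead that the inverse branches of $T$ are increasing and concave. Thus, whatever the first $n$ digits are, $T^nx$ is stochastically smaller than a uniform random variable.

\section{Proofs of the theorems}

Sect.~\ref{LDP} contains the whole proof of Theorem A. An exponential estimate in Sect.~\ref{estimate} prepares for Theorems B and C, which are proved in Sect.~\ref{minimizers} and Sect.~\ref{flat}.

We take for granted the following textbook facts on the entropy $h_\nu(S)$ of a measure-preserving map $S$ (see \cite{Dow11,Wal82}). It is affine in $\nu$, it does not increase under factor maps, and $h_\nu(S^n)=nh_\nu(S)$. It is at most the Shannon entropy of any countable generating partition, with equality if the iterates of the partition are independent.

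\subsection{The large deviation principle}\label{LDP}

The inverse branches of $T$ are
$$f_b(y)=1-\frac1{b-1+y},\qquad b\in\mathbb A.$$
For a word $w=w_1\cdots w_n\in\mathbb A^n$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$ and $\psi(w)=\sum_j\psi(w_j)$. The {\it cylinder} $[w]=f_w([0,1))$ consists of the points whose digits begin with $w$. Let $2^r$ denote the word made of $r$ digits $2$. Since $f_2(y)=y/(1+y)$, we have $[2^r]=[0,1/(r+1))$.

\begin{lemma}\label{distortion}
Let $w\in\mathbb A^n$. Then $\lambda[w]\leq1/(n+1)$, the derivative $f_w'$ is non-increasing, and
$$(n+1)^{-2}\lambda[w]\leq f_w'\leq(n+1)^2\lambda[w]\quad\text{on }[0,1].$$
\end{lemma}

\begin{proof}
Let $0\leq y\leq z\leq1$ and $d=z-y$. For each $b\in\mathbb A$,
$$0\leq f_b(z)-f_b(y)=\frac{d}{(b-1+y)(b-1+z)}\leq\frac d{1+d},$$
$$1\leq\frac{f_b'(y)}{f_b'(z)}=\left(1+\frac{d}{b-1+y}\right)^2\leq(1+d)^2.$$
By the first line and induction, the images of $y$ and $z$ under $j$ branches are at most $1/(j+1)$ apart. The second line and the chain rule then give
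$$1\leq\frac{f_w'(y)}{f_w'(z)}\leq\prod_{j=0}^{n-1}\left(1+\frac1{j+1}\right)^2=(n+1)^2.$$
It remains to note that $\lambda[w]=\int_0^1f_w'\,d\lambda$.
\end{proof}

As $f_b(1)<1$, the closure of $[wb]$ lies in $[w]$. Cylinders shrink to points, so every sequence in $\mathbb A$ is the digit sequence of exactly one $x\in[0,1)$. This identifies $T$ with the full shift over $\mathbb A$, and cylinders generate the Borel sets. Since $(T^n)'=1/(f_w'\circ T^n)$ on $[w]$, Lemma \ref{distortion} also gives
\begin{equation}\label{lyap}
\left|\log(T^n)'(x)+\log\lambda[w]\right|\leq2\log(n+1)\quad\text{for }w\in\mathbb A^n,\ x\in[w].
\end{equation}

\begin{lemma}[Lower bound]\label{low}
If $U\subset\mathbb R$ is open, $\mu\in\mathcal M$ and $\bar\psi(\mu)\in U$, then
$$\liminf_{n\to\infty}\frac1n\log\lambda(E_n(U))\geq F(\mu).$$
\end{lemma}

\begin{proof}
Fix $m\geq1$. Let $W,W_1,W_2,\ldots$ be independent random words in $\mathbb A^m$ with law $p(w)=\mu[w]$. The invariance of $\mu$ and \eqref{lyap} give
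$$\mathbb E\,\psi(W)=m\bar\psi(\mu),\qquad -\mathbb E\log\lambda[W]\leq m\chi(\mu)+2\log(m+1).$$
The entropy $-\mathbb E\log p(W)$ is finite, because $-\log p(w)\leq-\log\lambda[w]+\lambda[w]/p(w)$. It is at least $mh(\mu)$, because the cylinders of length $m$ generate for $T^m$. Hence, with
$$Y(w)=\log\frac{\lambda[w]}{(m+1)^2p(w)}\qquad(p(w)>0),$$
the variable $Y(W)$ is integrable, and its mean $a$ satisfies
$$a\geq mF(\mu)-4\log(m+1).$$

Write $n=km+r$ with $0\leq r<m$. Call a $k$-tuple $(w_1,\ldots,w_k)$ of words in the support of $p$ {\it good} if
$$\frac1n\left(\sum_{i=1}^k\psi(w_i)+r\psi(2)\right)\in U\quad\text{and}\quad\sum_{i=1}^kY(w_i)\geq k(a-1).$$
By the weak law of large numbers, $(W_1,\ldots,W_k)$ is good with probability at least $1/2$ for all large $n$. For a good tuple, the cylinder $[w_1\cdots w_k2^r]$ lies in $E_n(U)$. Lemma \ref{distortion} says that $f_{w_i}'\geq p(w_i)e^{Y(w_i)}$, and so
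$$\lambda[w_1\cdots w_k2^r]\geq\lambda[2^r]\prod_{i=1}^kp(w_i)e^{Y(w_i)}\geq\frac{e^{k(a-1)}}{m}\prod_{i=1}^kp(w_i).$$
These cylinders are disjoint. Summing over the good tuples, we get $\lambda(E_n(U))\geq e^{k(a-1)}/(2m)$ for all large $n$. Therefore
$$\liminf_{n\to\infty}\frac1n\log\lambda(E_n(U))\geq\frac{a-1}m\geq F(\mu)-\frac{1+4\log(m+1)}m.$$
Now let $m\to\infty$.
\end{proof}

By the definition \eqref{rate}, Lemma \ref{low} yields
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1n\log\lambda(E_n(U))\geq-\inf_UI\quad\text{for every open }U\subset\mathbb R.
\end{equation}
The choice $U=\mathbb R$ shows that $I\geq0$.

\begin{lemma}[Upper bound]\label{up}
The inequality \eqref{upper} holds for every interval $J$ and every $n\geq1$.
\end{lemma}

\begin{proof}
The set $E_n(J)$ is the disjoint union of the cylinders $[w]$ with $w\in\mathbb A^n$ and $\psi(w)/n\in J$. So it is enough to bound $Z=\sum_{w\in C}\lambda[w]$, where $C$ is any non-empty finite set of such words.

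Let $\nu$ be the law of the point whose successive blocks of $n$ digits are independent, each equal to $w\in C$ with probability $p(w)=\lambda[w]/Z$. Put
$$\nu_j=\nu\circ T^{-j},\qquad\mu=\frac1n\sum_{j=0}^{n-1}\nu_j.$$
Since $\nu_n=\nu$, the measure $\mu$ is $T$-invariant. It charges only finitely many digits, so $\mu\in\mathcal M$. By the convexity of $J$ and by \eqref{lyap},
$$\bar\psi(\mu)=\sum_{w\in C}p(w)\frac{\psi(w)}n\in J,$$
$$n\chi(\mu)=\int\log(T^n)'d\nu\leq-\sum_{w\in C}p(w)\log\lambda[w]+2\log(n+1).$$
The system $(T^n,\nu_{j+1})$ is a factor of $(T^n,\nu_j)$ and $\nu_n=\nu_0$, so all these systems have the same entropy. By affinity,
$$nh(\mu)=h_\mu(T^n)=h_\nu(T^n)=-\sum_{w\in C}p(w)\log p(w).$$
Subtracting, and using $\lambda[w]/p(w)=Z$, we obtain
$$\log Z-2\log(n+1)\leq nF(\mu)\leq-nI(\bar\psi(\mu))\leq-n\inf_JI.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A]
In view of \eqref{upper} and \eqref{lower}, we only have to check that $I$ has the same infimum over $J$ as over its interior $U$.

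Since $F$ and $\bar\psi$ are affine, taking convex combinations of nearly optimal measures in \eqref{rate} shows that $I$ is convex. For $b\in\mathbb A$, the point with all digits equal to $b$ is fixed by $T$. There $T'\leq b^2$, and $T'=1$ if $b=2$. The unit mass at this point gives
\begin{equation}\label{fixed}
I(\psi(b))\leq2\log b,\qquad I(\psi(2))=0.
\end{equation}
By convexity, $I$ is finite on $(c_\psi,d_\psi)$. Pick $\beta\in U\cap(c_\psi,d_\psi)$. For $\alpha\in J$ and $0<t<1$ the point $(1-t)\alpha+t\beta$ lies in $U$, so
$$\inf_UI\leq(1-t)I(\alpha)+tI(\beta).$$
Letting $t\to0$ gives $\inf_UI\leq I(\alpha)$, as required.
\end{proof}

\subsection{An exponential estimate for the R\'enyi map}\label{estimate}

Let $g\geq0$ be non-decreasing and integrable on $[0,1)$, and let $w\in\mathbb A^n$. By Lemma \ref{distortion}, $(g(y)-g(z))(f_w'(y)-f_w'(z))\leq0$ for all $y,z$. Integrating in both variables gives Chebyshev's integral inequality in the form
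\begin{equation}\label{cheb}
\int_{[w]}g\circ T^n\,d\lambda=\int gf_w'\,d\lambda\leq\lambda[w]\int g\,d\lambda.
\end{equation}

\begin{lemma}\label{decay}
For every $\epsilon>0$,
$$\limsup_{n\to\infty}\frac1n\log\lambda\left\{\sum_{j=1}^n\log(b_j-1)\geq\epsilon n\right\}<0.$$
\end{lemma}

\begin{proof}
We first deal with large digits. For $M\geq3$, let $g=\sqrt{b_1}$ on $\{b_1>M\}$ and $g=1$ elsewhere. This function is non-decreasing. Since $\lambda[b]=1/(b(b-1))$, we can fix $M$ so large that $\int g\,d\lambda\leq e^{\epsilon/8}$. The product $\prod_{j=0}^{n-1}g\circ T^j$ is constant on cylinders of length $n$, so by \eqref{cheb} and induction its integral is at most $e^{\epsilon n/8}$. Markov's inequality gives
$$\lambda\left\{\sum_{j\leq n,\ b_j>M}\log b_j\geq\frac{\epsilon n}2\right\}\leq e^{-\epsilon n/8}.$$
Outside this set, the event in the lemma forces at least $\eta n$ of the digits $b_1,\ldots,b_n$ to differ from $2$, where $\eta=\epsilon/(2\log M)$.

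Let $\tau_k\leq\infty$ be the position of the $k$-th digit different from $2$. Since $\{\tau_1>j\}=[0,1/(j+1))$, the function $\tau_1$ is non-increasing and $\int\tau_1\,d\lambda=\infty$. By Fatou's lemma, $s^{-1}\int(1-e^{-s\tau_1})\,d\lambda\to\infty$ as $s\downarrow0$. Hence there is $s>0$ with
$$\int e^{-s\tau_1}d\lambda\leq1-\frac{2s}{\eta}\leq e^{-2s/\eta}.$$
The set $\{\tau_k=j\}$ is a union of cylinders of length $j$, and on it $\tau_{k+1}=j+\tau_1\circ T^j$. So \eqref{cheb} with $g=e^{-s\tau_1}$ gives $\int e^{-s\tau_k}d\lambda\leq e^{-2sk/\eta}$ by induction. For $k=\lceil\eta n\rceil$ we conclude that
$$\lambda\{\tau_k\leq n\}\leq e^{sn}e^{-2sk/\eta}\leq e^{-sn}.$$
Thus the event in the lemma has measure at most $e^{-\epsilon n/8}+e^{-sn}$.
\end{proof}

\subsection{Locating the minimizers}\label{minimizers}

\begin{lemma}\label{positive}
If $\limsup_{n\to\infty}\psi(n)/\log n<\infty$, then $I(\alpha)>0$ for all $\alpha>\psi(2)$.
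\end{lemma}

\begin{proof}
There is $K>0$ such that $\psi(b)-\psi(2)\leq K\log(b-1)$ for all $b\in\mathbb A$. Choose $\epsilon>0$ so that $U=(\psi(2)+K\epsilon,\infty)$ contains $\alpha$. Then $E_n(U)$ is contained in the event of Lemma \ref{decay}, and \eqref{lower} gives $I(\alpha)\geq\inf_UI>0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The function $I$ is convex, non-negative and zero at $\psi(2)$. It is therefore non-increasing to the left of $\psi(2)$ and non-decreasing to the right.

For $\psi(n)=1/n$ and for $\psi(n)=\log n$, Lemma \ref{positive} applies to both $\psi$ and $-\psi$. Since $I_{-\psi\circ b_1}(-\alpha)=I_{\psi\circ b_1}(\alpha)$, the only minimizer is $\psi(2)$. The limits in (a) and (b) follow from Theorem A with $J=(-\infty,1/\alpha]$ and $J=[\log\alpha,\infty)$ respectively.

For (c), let $\psi(n)=n$. If $n\lambda(J)\geq3$, there is an integer $b$ with
$$n(\inf J-2)+2<b\leq n(\sup J-2).$$
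On the cylinder $[b\,2^{n-1}]=f_b([0,1/n))$ the arithmetic mean equals $2+(b-2)/n\in J$. As $f_b'\geq b^{-2}$,
$$\lambda(E_n(J))\geq\frac1{nb^2}\geq\frac{n^{-3}}{(\sup J-2)^2}.$$
For $\alpha\geq2$ and $J=[\alpha,\alpha+1]$, this bound and \eqref{upper} give $I(\alpha)=\inf_JI=0$.
\end{proof}

\subsection{Rate functions vanishing on a half-line}\label{flat}

\begin{proof}[Proof of Theorem C]
The second assertion is Lemma \ref{positive}. For the first, let $\alpha\geq\psi(2)$. If $\psi(b)>\alpha$, then $\alpha$ is a convex combination of $\psi(2)$ and $\psi(b)$, so \eqref{fixed} and convexity give
$$0\leq I(\alpha)\leq\frac{\alpha-\psi(2)}{\psi(b)-\psi(2)}\cdot2\log b.$$
The right-hand side tends to $0$ along any sequence $b\to\infty$ with $\psi(b)/\log b\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aar86} J. Aaronson, Random $f$-expansions, Ann. Probab. {\bf14} (1986), 1037--1057.

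\bibitem{AarNak03} J. Aaronson and H. Nakada, Trimmed sums for non-negative, mixing stationary processes, Stochastic Process. Appl. {\bf104} (2003), 173--192.

\bibitem{Csi84} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, Ann. Probab. {\bf12} (1984), 768--793.

\bibitem{CJPS19} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan, Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces, arXiv:1712.09038.

\bibitem{DemZei98} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DenKab07} M. Denker and Z. Kabluchko, An Erd\H{o}s--R\'enyi law for mixing processes, Probab. Math. Statist. {\bf27} (2007), 139--149.

\bibitem{Dow11} T. Downarowicz, {\it Entropy in Dynamical Systems}, Cambridge University Press, 2011.

\bibitem{FJLR15} A.-H. Fan, T. Jordan, L. Liao and M. Rams, Multifractal analysis for expanding interval maps with infinitely many branches, Trans. Amer. Math. Soc. {\bf367} (2015), 1847--1870.

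\bibitem{Iom10} G. Iommi, Multifractal analysis of the Lyapunov exponent for the backward continued fraction map, Ergodic Theory Dynam. Systems {\bf30} (2010), 211--232.

\bibitem{IosKra02} M. Iosifescu and C. Kraaikamp, {\it Metrical Theory of Continued Fractions}, Kluwer, 2002.

\bibitem{JaeTak21} J. Jaerisch and H. Takahasi, Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches, Adv. Math. {\bf385} (2021), 107778.

\bibitem{JJOP10} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, Multifractal analysis of non-uniformly hyperbolic systems, Israel J. Math. {\bf177} (2010), 125--144.

\bibitem{Khi64} A. Ya. Khinchin, {\it Continued Fractions}, University of Chicago Press, 1964.

\bibitem{PfiSul18} C.-E. Pfister and W. G. Sullivan, Weak Gibbs measures and large deviations, arXiv:1705.06939.

\bibitem{Tak19a} H. Takahasi, Large deviation principle for arithmetic functions in continued fraction expansion, Monatsh. Math. {\bf190} (2019), 137--152.

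\bibitem{Tak19b} H. Takahasi, Large deviation principle for harmonic/geometric/arithmetic mean of digits in backward continued fraction expansion, arXiv:1912.11815 (2019).

\bibitem{Tak22} H. Takahasi, Large deviation principle for the backward continued fraction expansion, Stochastic Process. Appl. {\bf144} (2022), 153--172.

\bibitem{Tak23} H. Takahasi, Level-2 large deviation principle for countable Markov shifts without Gibbs states, J. Stat. Phys. {\bf190} (2023), 120.

\bibitem{Wal82} P. Walters, {\it An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
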